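\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\dmn}{\mathop{\rm dom}}
\newcommand{\Real}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[One-dimensional Coulomb atoms]
{One-dimensional Coulomb atoms: convexity of the energy and maximal ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ electrons on the line that repel each other by the potential $1/|x|$ and move in the field of Coulomb-like centres. A centre may be opaque, or it may carry one of the penetrable point interactions obtained by regularizing the Coulomb potential. We prove that the ground state energy is a convex function of $N$ in every such field, and that a nucleus of charge $Z$ never binds $Z+2$ or more electrons. Thus the convexity conjecture and the sharp ionization conjecture $N\le Z+1$ hold in one dimension, whichever of these conditions is imposed at the nucleus. For the opaque nucleus we also find the electron configuration and the multiplicity of the ground state of every atom. This confirms the periodic table with two groups found numerically by Loos, Ball and Gill.
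\end{abstract}

\maketitle

\section{Introduction and main results}

The hydrogen atom on the line has been discussed since the paper of Loudon \cite{Loudon}. The expression $-d^2/dx^2-Z/|x|$ has many self-adjoint realizations, and much of the literature asks which one to prefer and whether an electron can pass through a Coulomb singularity \cite{Moshinsky,FLM,Kurasov,OV}. Cutting off the singularity leads to the Dirichlet condition \cite{Gesztesy,Klaus}. Golovaty \cite{Golovaty} showed that other regularizations produce a two-parameter family of penetrable nuclei, so the model admits no single choice. One would therefore like to know which of its physical predictions are independent of the choice. The question matters most for several electrons, where the model serves as a test case for chemistry \cite{LBG}.

Two empirical laws about the ground state energy $E_N$ of $N$ electrons have a long history as mathematical problems \cite{Simon}. The first says that each electron is harder to remove than the previous one, that is, $E_N$ is convex in $N$. This \emph{convexity conjecture} is a basic assumption of density functional theory \cite{PPLB,Lieb83}. In $\Real^3$ it fails for some molecules with fractional nuclear charges \cite{DLN1}, and we know of no proof for atoms. The second law, the \emph{ionization conjecture}, says in its sharp form that a nucleus of integer charge $Z$ binds at most $Z+1$ electrons. In $\Real^3$, Lieb \cite{Lieb84} proved that $N<2Z+1$, which settles the case of hydrogen. For improvements at larger $Z$ see \cite{LSST,Nam}, and for a bound $Z+C$ in Hartree--Fock theory see \cite{Solovej}. As far as we know, the sharp form has not been proved there for any integer $Z\ge2$.

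On the line, ionization bounds were obtained in \cite{BR} for regularized models of atoms in strong magnetic fields. They depend on the cutoff and do not give $N\le Z+C$. For the unregularized model, Loos, Ball and Gill \cite{LBG} computed the atoms with up to ten electrons and arrived at a periodic table with two groups. Here we prove both laws on the line, and we establish the structure of this table for all $Z$.

We first describe the one-electron operator. Let $\cR\subset\Real$ be a finite set of \emph{centres}. Let $Q$ be a real function that is locally integrable outside $\cR$ and bounded from below outside every neighbourhood of $\cR$. Assume that for each $R\in\cR$ there are constants $q_\pm$ such that $Q(x)-q_\pm/(x-R)$ stays bounded as $x\to R\pm0$. Put
\[
 b_\pm(\phi)=\lim_{x\to R\pm0}\big(\phi'(x)-q_\pm\phi(R\pm0)\ln|x-R|\big).
\]
At each centre we impose either the Dirichlet condition $\phi(R\pm0)=0$ or
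\begin{equation}\label{Coupling}
 \phi(R+0)=\theta\phi(R-0),\qquad \theta b_+(\phi)-b_-(\phi)=\mu\phi(R-0),
\end{equation}
with real $\theta\ne0$ and $\mu$ that may depend on the centre. These are the conditions that occur as limits in \cite{Golovaty}. We denote the resulting realization of $-d^2/dx^2+Q$ by $h$.

Choose a real function $s$ of compact support that is smooth outside $\cR$ and equals $q_\pm\ln|x-R|$ near each centre. Then $h$ is the operator of the form
\begin{equation}\label{Form}
 \fh[\phi]=\int_{\Real\setminus\cR}\Big(|\phi'|^2-s\,(|\phi|^2)'+(Q-s')|\phi|^2\Big)dx+\sum_{R\in\cR}\mu\,|\phi(R-0)|^2 .
\end{equation}
Its domain consists of those $\phi\in W_2^1(\Real\setminus\cR)$ for which the integral is finite and which satisfy, at each centre, the Dirichlet condition or the first condition in \eqref{Coupling}. Since $s\in L^2(\Real)$, the form is closed and bounded from below. If $\phi$ vanishes at the centres, then $\fh[\phi]=\int(|\phi'|^2+Q|\phi|^2)\,dx$.

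Let $v\colon(0,\infty)\to[0,\infty)$ be a convex function with $v(+\infty)=0$. The main example is $v(x)=1/x$. Set
\[
 \Omega_N=\{x\in\Real^N\colon x_1<\dots<x_N\},\qquad W(x)=\sum_{i<j}v(x_j-x_i).
\]
Let $\ft_N$ be the form of $h_1+\dots+h_N$ in $L^2(\Real^N)$, where $h_i$ is $h$ acting in the variable $x_i$. The $N$-electron Hamiltonian $H_N$ is the operator in $L^2(\Omega_N)$ of the closed form
\[
 \fh_N[\psi]=\ft_N[\psi]+\int_{\Omega_N}W|\psi|^2\,dx ,
\]
defined on the functions $\psi\in\dmn\ft_N$ that vanish outside $\Omega_N$ and make the integral finite. This is the Hamiltonian of $N$ spinless fermions. For $v(x)=1/x$ it describes electrons with spin as well, because the repulsion is impenetrable; see Subsection~\ref{SecImp}. We write $E_N=\inf\sigma(H_N)$ and $E_0=0$. For a normalized state $\psi$ we write $\langle f\rangle=\int f|\psi|^2\,dx$.

\begin{thm}\label{ThmConvex}
For all $h$ and $v$ as above and all $N\ge1$,
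\begin{equation}\label{Convex}
 E_{N-1}-2E_N+E_{N+1}\ge0 .
\end{equation}
If $E_{N+1}$ is an eigenvalue of $H_{N+1}$, then
\begin{equation}\label{Hardness}
 E_{N-1}-2E_N+E_{N+1}\ge\big\langle v(x_{N+1}-x_1)\big\rangle ,
\end{equation}
where the average is taken in any ground state of $H_{N+1}$.
\end{thm}

\begin{rem}\rm
The theorem applies to molecules with arbitrary nuclear charges and positions. It also applies to regularized external potentials, and to the repulsion $1/(x+\eps)$ between spinless fermions. It shows that if $E_N<E_{N-1}$, then $E_k<E_{k-1}$ for every $k\le N$. This implication is false in $\Real^3$ \cite{DLN1}.
\end{rem}

We call $h$ a \emph{nucleus of charge $Z>0$} if $\cR=\{0\}$,
\[
 Q(x)\ge-\frac Z{|x|}\quad\text{for }x\ne0,\qquad Q(x)\to0\quad\text{as }|x|\to\infty .
\]
This includes $Q=-Z/|x|$ with any of the above conditions at the origin. It also includes the truncated potentials and $-Z/(|x|+\eps)$, for which one takes $\theta=1$ and $\mu=0$. We say that \emph{$N$ electrons are bound} if $H_N$ has an eigenvalue $E\le E_{N-1}$. Bound states at the threshold are thus allowed.

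\begin{thm}\label{ThmIon}
Let $h$ be a nucleus of charge $Z$ and let $v(x)=1/x$. If $N$ electrons are bound, then
\[
 N<Z+2 .
\]
If $Q=-Z/|x|$ and $N<Z+1$, then $E_N<E_{N-1}$, and $E_N$ is an isolated eigenvalue. Hence, for $Q=-Z/|x|$ and integer $Z$, the largest number of bound electrons is $Z$ or $Z+1$.
\end{thm}

\begin{rem}\rm
The bound is uniform in $\theta$, $\mu$ and the cutoff of the nuclear potential, although $E_1$ is not bounded from below over this class. The impenetrability of the repulsion is important. In very strong magnetic fields, where the effective one-dimensional electrons can overlap, a heavy nucleus binds about $2Z$ of them \cite{LSY}.
\end{rem}

With the Dirichlet condition at the nucleus, the number of electrons on each side is conserved. The last theorem tells how the electrons are distributed in the ground state.

\begin{thm}\label{ThmTable}
Let $Q=-Z/|x|$, with the Dirichlet condition at the origin, and let $v(x)=1/x$. Suppose that $E_N<E_{N-1}$.
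\begin{itemize}
\item[(i)] If $N=2n$, then $E_N$ is a simple eigenvalue, and the ground state has $n$ electrons on each side of the nucleus.
\item[(ii)] If $N=2n+1$, then $E_N$ is a double eigenvalue. The eigenspace is spanned by a state with $n$ electrons on the left and $n+1$ on the right, and by its mirror image. The first state has positive dipole moment $\langle x_1+\dots+x_N\rangle$.
\end{itemize}
Moreover, $E_{Z+1}<E_Z$ for $Z=1,3,5$, so the bound in Theorem~\ref{ThmIon} is attained.
\end{thm}

Thus the neutral atoms with even $Z$ are symmetric and those with odd $Z$ are polar. They are the noble gases and the alkali metals of \cite{LBG}. We do not determine for general $Z$ whether the singly charged negative ion exists.

The proof of Theorem~\ref{ThmIon} builds on the multiplier method of Benguria and Lieb \cite{Lieb84}, with the quadratic weight used by Nam \cite{Nam}. We apply the weight only to the two outermost electrons. On the line this cancels the dipole moment of all the others, and nothing is lost as $Z$ grows.

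Theorems~\ref{ThmConvex} and~\ref{ThmTable} rest on the four functions theorem \cite{AD,KR}, applied to the paths of the electrons after missing electrons have been placed at $\pm\infty$. Taking the maximum and minimum of two configurations is a familiar device for random surfaces \cite{Sheffield}. For classical particles on the line, where there is no kinetic energy, the role of a convex repulsion is known from \cite{Hubbard,DLN2}.

\section{One-dimensional atoms:\\ binding and non-binding of electrons}

This section contains the proof of Theorem~\ref{ThmIon}.

\subsection{Impenetrability of the electrons}\label{SecImp}
Two properties of $\fh$ are seen from \eqref{Form}. If $\phi_1\phi_2=0$, then $\fh[\phi_1+\phi_2]=\fh[\phi_1]+\fh[\phi_2]$. If $\phi\in\dmn\fh$ vanishes at a point, then its parts on the two sides of this point belong to $\dmn\fh$. The form $\ft_N$ is computed by applying $\fh$ to the slices of a function in each variable, integrating over the other variables, and summing.

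It follows that the normalized antisymmetric extension of $\psi\in\dmn\fh_N$ has the same energy as $\psi$. By the Pauli principle,
\begin{equation}\label{Pauli}
 \ft_N[\psi]\ge(e_1+\dots+e_N)\|\psi\|^2,\qquad\psi\in\dmn\fh_N,
\end{equation}
where $e_1\le e_2\le\cdots$ are the min-max values of $h$.

Conversely, suppose that almost every slice of $\Psi\in\dmn\ft_N$ vanishes at the positions of the other particles. Then $\Psi$ splits into $N!$ pieces supported in the copies of $\Omega_N$, and the energy is additive. This happens if $\Psi$ is antisymmetric. It also happens whenever the Coulomb energy of $\Psi$ is finite, since the slices are continuous outside $\cR$ and $1/|x|$ is not integrable. By monotone convergence of forms, the Hamiltonians in $L^2(\Real^N)$ with the truncated repulsion $\min(|x|^{-1},\eps^{-1})$ therefore converge in the strong resolvent sense, as $\eps\to0$, to a direct sum of $N!$ copies of $H_N$. Spin and statistics affect only the multiplicities.

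We shall use the IMS localization formula \cite{CFKS}. If $f$ is real, bounded and Lipschitz, then multiplication by $f$ preserves $\dmn\fh_N$, and
\begin{equation}\label{IMS}
 \fh_N[f\psi]=\mathop{\rm Re}\fh_N[\psi,f^2\psi]+\int|\nabla f|^2|\psi|^2\,dx .
\end{equation}

\subsection{Removal of an outer electron}
For the rest of this section, $h$ is a nucleus of charge $Z$ and $v(x)=1/x$. We have
\begin{equation}\label{Monotone}
 E_N\le E_{N-1},
\end{equation}
as one sees by adding, far to the right of a compactly supported trial state, an electron with small kinetic energy. Put
\[
 \Phi_i(x)=-\frac Z{|x_i|}+\sum_{j\ne i}\frac1{|x_i-x_j|}.
\]

\begin{lem}\label{LemRemove}
Suppose that $\varphi\in\dmn\fh_N$ vanishes for $x_i\le0$, or vanishes for $x_i\ge0$. Then
\[
 \fh_N[\varphi]-E_{N-1}\|\varphi\|^2\ge\int\big(|\partial_i\varphi|^2+\Phi_i|\varphi|^2\big)dx
 \ge\int\Big(\frac1{4x_i^2}+\Phi_i\Big)|\varphi|^2\,dx .
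\]
\end{lem}

\begin{proof}
For almost every $x_i$, the function $\varphi$ of the other variables belongs to $\dmn\fh_{N-1}$. So the terms of $\fh_N[\varphi]$ that do not involve the $i$th electron add up to at least $E_{N-1}\|\varphi\|^2$. The slices of $\varphi$ in $x_i$ vanish at the origin, and on them $\fh[\phi]\ge\int(|\phi'|^2-Z|\phi|^2/|x|)\,dx$. This gives the first inequality. The second is Hardy's inequality.
\end{proof}

For $N\ge2$ we introduce the functions
\[
 \xi=\max(x_N,0),\qquad\eta=\max(-x_1,0),\qquad r=\sqrt{\xi^2+\eta^2}
\]
on $\Omega_N$, as well as
\[
 D=\xi+\eta,\qquad S=\sum_{j=2}^{N-1}x_j^2 .
\]

\begin{lem}\label{LemClassical}
Let $n=N-2\ge Z$ and $\Lambda=2(n+1)(1+n/96)$. Then, on $\Omega_N$,
\begin{align}
 \label{Class1}
 \xi^2\Phi_N+\eta^2\Phi_1&\ge\frac D2+\frac{4S}D,\\
 \label{Class2}
 \sum_{i<j}(x_j-x_i)&\le\Lambda\Big(\frac D2+\frac{4S}D\Big).
\end{align}
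\end{lem}

\begin{proof}
The nucleus contributes $-ZD$ to the left side of \eqref{Class1}. Since $x_N-x_1\le D$, the two outer electrons contribute
\[
 \frac{\xi^2+\eta^2}{x_N-x_1}\ge\frac D2 .
\]
For $1<j<N$ we have $-\eta<x_j<\xi$, and the $j$th electron contributes
\[
 \frac{\xi^2}{\xi-x_j}+\frac{\eta^2}{\eta+x_j}
 =D+x_j^2\Big(\frac1{\xi-x_j}+\frac1{\eta+x_j}\Big)\ge D+\frac{4x_j^2}D .
\]
The terms linear in $x_j$ have cancelled. Summing and using $n\ge Z$, we obtain \eqref{Class1}.

Next, let $\varkappa=\sum_{j=2}^{N-1}(2j-N-1)^2=n(n^2-1)/3$. Then
\begin{align*}
 \sum_{i<j}(x_j-x_i)=\sum_{j=1}^N(2j-N-1)x_j
 &\le(n+1)D+\sqrt{\varkappa S}\\
 &\le\Big(n+1+\frac\varkappa{16\Lambda}\Big)D+\Lambda\frac{4S}D .
\end{align*}
Since $\Lambda\ge2(n+1)$, we have $\varkappa/(16\Lambda)\le n(n-1)/96$. This is less than $n(n+1)/96=\Lambda/2-(n+1)$, and \eqref{Class2} follows.
\end{proof}

\subsection{Proof of the bound $N<Z+2$}
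Suppose that $n=N-2\ge Z$, and that $H_N\psi=E\psi$ with $\|\psi\|=1$ and $E\le E_{N-1}$. We show that the electrons must stay close together, and then that they cannot.

For $L>0$ put $g=\min(1,L/r)$. The functions $f_+=g\xi$ and $f_-=g\eta$ are bounded and Lipschitz. By \eqref{IMS},
\[
 \fh_N[f_\pm\psi]=E\|f_\pm\psi\|^2+\langle|\nabla f_\pm|^2\rangle .
\]
Apply Lemma~\ref{LemRemove} to $f_+\psi$ with $i=N$ and to $f_-\psi$ with $i=1$. Adding the results, we get
\[
 \big\langle g^2(\xi^2\Phi_N+\eta^2\Phi_1)\big\rangle\le
 \Big\langle|\nabla f_+|^2+|\nabla f_-|^2-\frac{g^2}4\big(\mathbf 1_{\xi>0}+\mathbf 1_{\eta>0}\big)\Big\rangle .
\]
For $r<L$ the function on the right equals $\frac34(\mathbf 1_{\xi>0}+\mathbf 1_{\eta>0})$. For $r>L$ it is at most $L^2/r^2$. So it never exceeds $3/2$. By Lemma~\ref{LemClassical} and monotone convergence as $L\to\infty$,
\begin{equation}\label{Small}
 \Big\langle\sum_{i<j}(x_j-x_i)\Big\rangle\le\frac32\,\Lambda .
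\end{equation}

We now bound the repulsion energy. The functions that vanish at the origin form a subspace of codimension at most one in $\dmn\fh$. On this subspace $\fh$ dominates the form of the Dirichlet hydrogen atom of charge $Z$, whose eigenvalues are $-Z^2/(4k^2)$, $k\ge1$, each of multiplicity two. By the min-max principle,
\[
 e_2+\dots+e_N\ge-2\sum_{k\ge1}\frac{Z^2}{4k^2}=-\frac{\pi^2Z^2}{12}.
\]
The first level $e_1=E_1$ may be arbitrarily low, but it cancels: \eqref{Monotone} gives $E\le e_1$, and so \eqref{Pauli} yields
\begin{equation}\label{Repulsion}
 \langle W\rangle=E-\ft_N[\psi]\le\frac{\pi^2Z^2}{12}\le\frac{\pi^2n^2}{12}.
\end{equation}

By the Cauchy--Schwarz inequality, \eqref{Small} and \eqref{Repulsion},
\[
 \binom N2^2\le\langle W\rangle\Big\langle\sum_{i<j}(x_j-x_i)\Big\rangle\le\frac{\pi^2n^2}8\,\Lambda .
\]
This is the same as
\[
 \frac{(n+2)^2(n+1)}{n^2}\le\pi^2\Big(1+\frac n{96}\Big).
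\]
The left side exceeds $n+5+8/n$, and the right side is less than $10+n/9$. Hence $8n/9+8/n<5$. But $8n/9+8/n\ge16/3$ for all $n>0$. This contradiction proves that $N<Z+2$.

\subsection{Existence of atoms and positive ions}\label{SecExist}
The second assertion of Theorem~\ref{ThmIon} follows from the classical arguments of Zhislin and of the HVZ theorem \cite{Zhislin,CFKS}. We indicate why they work here. The case $N=1$ is standard, so let $N\ge2$.

Let $\chi_0$ and $\chi_1$ be Lipschitz functions of $r$ with slopes $O(1/L)$, such that $\chi_0^2+\chi_1^2=1$, $\chi_0=1$ for $r\le L$, and $\chi_0=0$ for $r\ge2L$. Apply \eqref{IMS} to the partition $\chi_0$, $\chi_1\xi/r$, $\chi_1\eta/r$. Lemma~\ref{LemRemove} and the bound $\xi^2\Phi_N+\eta^2\Phi_1\ge-ZD$ give, for $L\ge1$,
\[
 \fh_N[\psi]\ge\fh_N[\chi_0\psi]+E_{N-1}\|\chi_1\psi\|^2-CL^{-1}\|\psi\|^2 .
\]
Multiplication by $\chi_0$ is compact from $\dmn\fh_N$ to $L^2$. Therefore the spectrum of $H_N$ below $E_{N-1}$ is discrete. By the same inequality and Agmon's argument, the corresponding eigenfunctions decay exponentially.

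Now let $Q=-Z/|x|$ and $N<Z+1$, and assume by induction that $H_{N-1}$ has a ground state. Fix $\delta\in(0,1)$ with $N-1<(1-\delta)Z$. Cut the ground state off to the region $\max|x_j|\le\delta L$. By \eqref{IMS} this raises its energy by $O(L^{-2})$. Add an electron in the state $L^{-1/2}\phi(x_N/L)$, where $\phi\in C_0^\infty(1,2)$ is normalized. Its kinetic energy is $O(L^{-2})$, and its potential energy is at most
\[
 -\frac1{2L}\Big(Z-\frac{N-1}{1-\delta}\Big).
\]
For large $L$ we obtain $E_N<E_{N-1}$. The proof of Theorem~\ref{ThmIon} is complete.

\section{Proof of Theorems \ref{ThmConvex} and \ref{ThmTable}}

We return to general $h$ and $v$. We may assume that $\theta>0$ at every centre. Indeed, multiplication by a function with values $\pm1$ that jumps at the centres with $\theta<0$ changes the sign of these $\theta$, and its $N$-fold product commutes with $W$. Below, $x\wedge y$ and $x\vee y$ denote the coordinatewise minimum and maximum.

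\subsection{Total positivity of the Green function}
We add two points at infinity, where absent electrons will be placed. Let $\bX=[-\infty,+\infty]\setminus\cR$, with Lebesgue measure plus unit masses at $\pm\infty$. Thus $L^2(\bX)=L^2(\Real)\oplus\mathbb C^2$, and we set $\bar h=h\oplus0$. The next lemma is a version of a classical property of Green functions \cite{GK}.

\begin{lem}\label{LemTP}
For $z<\inf\sigma(\bar h)$, the operator $(\bar h-z)^{-1}$ has a kernel $G\ge0$ such that
\begin{equation}\label{TP}
 G(x,x')\,G(y,y')\le G(x\wedge y,x'\wedge y')\,G(x\vee y,x'\vee y')
\end{equation}
for all $x,x',y,y'\in\bX$.
\end{lem}

\begin{proof}
The Dirichlet centres cut $\Real$ into intervals. These intervals and the two points $\pm\infty$ will be called blocks. The kernel vanishes when its arguments lie in different blocks, and $G(\pm\infty,\pm\infty)=-1/z>0$.

On one of the intervals, let $u_-$ and $u_+$ be nontrivial real solutions of $-u''+Qu=zu$ that satisfy \eqref{Coupling} at the interior centres. We choose them to satisfy the boundary condition, or to be square integrable, at the left and at the right end respectively. Neither solution vanishes inside the interval, not even as a one-sided limit at a centre. Otherwise, cutting it off at the zero would give a nonzero $\phi\in\dmn\fh$ with $\fh[\phi]=z\|\phi\|^2$. Since all $\theta$ are positive, we may take $u_\pm>0$.

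The conditions \eqref{Coupling} preserve the Wronskian $w=u_-'u_+-u_-u_+'$, and the ratio $\rho=u_-/u_+$ is continuous across the centres. On the interval,
\[
 G(x,x')=w^{-1}u_+(x)\,u_+(x')\,\rho(x\wedge x').
\]
The resolvent is a positive operator, so $w>0$. Hence $G>0$ there, and $\rho$ is increasing.

If the pairs $(x,x')$ and $(y,y')$ are comparable, then \eqref{TP} is an equality. So let $x<y$ and $y'<x'$. If the left side of \eqref{TP} is nonzero, all four points lie in one interval, and \eqref{TP} becomes
\[
 \rho(x\wedge x')\,\rho(y\wedge y')\le\rho(x\wedge y')\,\rho(y\wedge x').
\]
The smaller of the two arguments on the left equals $x\wedge y'$, and the larger is at most $y\wedge x'$. This proves the lemma.
\end{proof}

\subsection{Comparison of four Hamiltonians}
Let $U\colon\bX^M\to(-\infty,+\infty]$ be a Borel function that is bounded from below. Denote by $H(U)$ the form sum of $A=\bar h_1+\dots+\bar h_M$ and $U$. Functions in its form domain vanish where $U=+\infty$, and the operator acts in the closure of this domain. We assume that the domain is nontrivial, and we put $\cE(U)=\inf\sigma(H(U))$.

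\begin{lem}\label{LemFour}
If four such functions satisfy
\begin{equation}\label{Submod}
 U_3(x\wedge y)+U_4(x\vee y)\le U_1(x)+U_2(y)\qquad\text{for all }x,y\in\bX^M,
\end{equation}
then
\[
 \cE(U_3)+\cE(U_4)\le\cE(U_1)+\cE(U_2).
\]
\end{lem}

\begin{proof}
We use two known results. The first is the four functions theorem of Ahlswede and Daykin \cite{AD}, in the form given by Karlin and Rinott \cite[Theorem 2.1]{KR}. It concerns nonnegative measurable functions on a finite product of totally ordered $\sigma$-finite measure spaces. If
\begin{equation}\label{AD}
 f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)\qquad\text{for all }x,y,
\end{equation}
then $\int f_1\int f_2\le\int f_3\int f_4$.

The second is Kato's product formula for two closed semibounded forms that need not be densely defined \cite{Kato}. It gives
\[
 \big(e^{-tA/n}e^{-tU/n}\big)^n\to e^{-tH(U)}\quad\text{strongly as }n\to\infty,\qquad t>0,
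\]
where $e^{-tH(U)}$ is extended by zero to the orthogonal complement of the form domain.

Let $F(x)=\prod_iF_0(x_i)$, where $F_0(x)=e^{-x^2}$ on $\Real$ and $F_0(\pm\infty)=1$. Then $F\in L^2(\bX^M)$, $F>0$, and $F(x)F(y)=F(x\wedge y)F(x\vee y)$. Fix $t>0$ and $n$. For large $m$ put
\[
 T=\prod_{i=1}^M\Big(1+\frac{t}{nm}\bar h_i\Big)^{-1},\qquad
 J_k=\Big(F,\big(T^me^{-tU_k/n}\big)^nF\Big).
\]
Each $J_k$ is an integral over $(\bX^M)^{nm+1}$. Up to a constant independent of $k$, its integrand is a product of two factors $F$, of kernels $G$, and of $n$ factors $e^{-tU_k/n}$. By \eqref{TP} and \eqref{Submod}, the four integrands satisfy \eqref{AD} factor by factor. Hence $J_1J_2\le J_3J_4$.

Let $m\to\infty$, so that $T^m\to e^{-tA/n}$ strongly, and then let $n\to\infty$. With $Y_k(t)=(F,e^{-tH(U_k)}F)$ we obtain
\begin{equation}\label{Semigroups}
 Y_1(t)Y_2(t)\le Y_3(t)Y_4(t).
\end{equation}

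The same limits show that the semigroups preserve positivity. Consequently, if $|\varphi|\le CF$, then $(\varphi,e^{-tH(U_k)}\varphi)\le C^2Y_k(t)$. Such $\varphi$ are dense in $L^2(\bX^M)$. So for every $\delta>0$ one of them has a nonzero spectral projection on $[\cE(U_k),\cE(U_k)+\delta]$. Together with the obvious bound $Y_k(t)\le\|F\|^2e^{-t\cE(U_k)}$, this gives
\[
 -t^{-1}\ln Y_k(t)\to\cE(U_k)\qquad\text{as }t\to\infty .
\]
The lemma now follows from \eqref{Semigroups}.
\end{proof}

\subsection{Convexity of the energy}
For $0\le p\le q\le M$, let $\cC(p,q)$ be the set of $x\in\bX^M$ such that
\[
 x_1=\dots=x_p=-\infty<x_{p+1}<\dots<x_q<+\infty=x_{q+1}=\dots=x_M .
\]
If $x\in\cC(p,q)$ and $y\in\cC(p',q')$, then
\begin{equation}\label{Classes}
 x\wedge y\in\cC(p\vee p',q\vee q'),\qquad x\vee y\in\cC(p\wedge p',q\wedge q').
\end{equation}
For such configurations and $i<j$, put $w_{ij}(x)=v(x_j-x_i)$ if $x_i$ and $x_j$ are both finite, and $w_{ij}(x)=0$ otherwise. We extend $W$ by the formula $W=\sum_{i<j}w_{ij}$.

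For a set $\cC$, we write $U|_\cC$ for the function that equals $U$ on $\cC$ and $+\infty$ elsewhere. An electron at infinity does not move and carries no energy, so
\begin{equation}\label{Identify}
 \cE\big(W|_{\cC(p,q)}\big)=E_{q-p}.
\end{equation}

\begin{lem}\label{LemPair}
For $x\in\cC(p,q)$, $y\in\cC(p',q')$ and $i<j$,
\[
 w_{ij}(x\wedge y)+w_{ij}(x\vee y)\le w_{ij}(x)+w_{ij}(y).
\]
\end{lem}

\begin{proof}
If the pairs $(x_i,x_j)$ and $(y_i,y_j)$ are comparable, there is equality. Otherwise we may assume that $x_i<y_i$ and $y_j<x_j$. Then $y_i$ and $y_j$ are finite. Put $c=y_j-y_i>0$, $\alpha=y_i-x_i$ and $\beta=x_j-y_j$, so that $\alpha,\beta\in(0,+\infty]$. The claim reads
\[
 v(c+\alpha)+v(c+\beta)\le v(c+\alpha+\beta)+v(c).
\]
For finite $\alpha$ and $\beta$ this is the convexity of $v$. The other cases follow by passing to the limit, because $v(+\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmConvex}]
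Take $M=N+1$ and
\begin{alignat*}{2}
 U_1&=(W-w_{1M})|_{\cC(0,M)},&\qquad U_2&=W|_{\cC(1,N)},\\
 U_3&=W|_{\cC(1,M)},&U_4&=W|_{\cC(0,N)} .
\end{alignat*}
It suffices to check \eqref{Submod} for $x\in\cC(0,M)$ and $y\in\cC(1,N)$. By \eqref{Classes}, $x\wedge y\in\cC(1,M)$ and $x\vee y\in\cC(0,N)$. The term $w_{1M}$ vanishes at $y$, at $x\wedge y$ and at $x\vee y$. Summing Lemma~\ref{LemPair} over all the other pairs gives \eqref{Submod}. By Lemma~\ref{LemFour} and \eqref{Identify},
\[
 2E_N\le\cE(U_1)+E_{N-1}.
\]
Since $v\ge0$, we have $\cE(U_1)\le E_{N+1}$, which proves \eqref{Convex}. If $H_{N+1}$ has a ground state, we use it as a trial function and get
\[
 \cE(U_1)\le E_{N+1}-\langle v(x_{N+1}-x_1)\rangle .
\]
This is \eqref{Hardness}.
\end{proof}

\subsection{Electron configuration of the ground state}
From now on we work under the hypotheses of Theorem~\ref{ThmTable}. Let $\Omega_N^k$ be the part of $\Omega_N$ in which exactly $k$ coordinates are negative and $N-k$ are positive. The operator $H_N$ is the direct sum of its parts in these sectors. Let $\gamma(k)$ be the bottom of the spectrum in $\Omega_N^k$. Then $E_N=\min_k\gamma(k)$, and $\gamma(k)=\gamma(N-k)$ by reflection.

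If $\gamma(k)=E_N$, then $\gamma(k)$ is an isolated eigenvalue by Subsection~\ref{SecExist}. It is simple within its sector. Indeed, $\Omega_N^k$ is open and connected, and the potential is locally bounded there, so the usual Perron--Frobenius argument applies.

\begin{lem}\label{LemSectors}
For $1\le k\le N-1$,
\[
 2\gamma(k)\le\gamma(k-1)+\gamma(k+1).
\]
The inequality is strict if $\gamma(k+1)$ is an eigenvalue in $\Omega_N^{k+1}$.
\end{lem}

\begin{proof}
Take $M=N+1$. Let $\cC(p,q;l)$ be the set of $x\in\cC(p,q)$ that have exactly $l$ negative coordinates, counting those equal to $-\infty$. Consider the sets
\begin{alignat*}{2}
 \cC_1&=\cC(0,N;k+1),&\qquad\cC_2&=\cC(1,M;k),\\
 \cC_3&=\cC(1,M;k+1),&\cC_4&=\cC(0,N;k).
\end{alignat*}
Each describes $N$ electrons. The numbers of electrons to the left of the nucleus are $k+1$, $k-1$, $k$ and $k$, respectively. If $x\in\cC_1$ and $y\in\cC_2$, then $x\wedge y\in\cC_3$ and $x\vee y\in\cC_4$.

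For the pair $(1,k+1)$ we can improve Lemma~\ref{LemPair}. Since $y_1=-\infty$ and $x_1<x_{k+1}<0<y_{k+1}$,
\[
 w_{1,k+1}(x\wedge y)+w_{1,k+1}(x\vee y)=\frac1{y_{k+1}-x_1}\le\frac1{|x_1|}.
\]
Hence \eqref{Submod} holds with $U_j=W|_{\cC_j}$ for $j=2,3,4$ and
\[
 U_1=\Big(W-\frac1{x_{k+1}-x_1}+\frac1{|x_1|}\Big)\Big|_{\cC_1}.
\]
Lemma~\ref{LemFour} gives $2\gamma(k)\le\cE(U_1)+\gamma(k-1)$. On $\cC_1$ we have $U_1<W$. Therefore $\cE(U_1)\le\gamma(k+1)$, with strict inequality if $\gamma(k+1)$ is an eigenvalue.
\end{proof}

The sequence $\gamma$ is thus convex and symmetric about $N/2$, so it is a nondecreasing function of $|k-N/2|$. Suppose that $\gamma(k+1)=E_N$ for some $k\ge N/2$. Then $\gamma(k-1)\le\gamma(k+1)$, and the strict form of Lemma~\ref{LemSectors} gives $\gamma(k)<E_N$, which is impossible. By symmetry, $\gamma(k)=E_N$ only if $|k-N/2|<1$. This proves (i), and also (ii) except for the sign of the dipole moment.

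\subsection{End of the proof}
Let $N=2n+1$. Denote by $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ the averages in the ground states in $\Omega_N^n$ and $\Omega_N^{n+1}$. Fix an index $j$, and let $f$ be a bounded nondecreasing function of $x_j$. If $x\in\Omega_N^n$ and $y\in\Omega_N^{n+1}$, then $x\vee y\in\Omega_N^n$, $x\wedge y\in\Omega_N^{n+1}$ and $f(x\vee y)\ge f(y)$. So for $t>0$ and $M=N$, condition \eqref{Submod} holds for
\begin{alignat*}{2}
 U_1&=W|_{\Omega_N^n},&\qquad U_2&=(W-tf)|_{\Omega_N^{n+1}},\\
 U_3&=W|_{\Omega_N^{n+1}},&U_4&=(W-tf)|_{\Omega_N^n}.
\end{alignat*}
Hence $\cE(U_4)-\cE(U_1)\le\cE(U_2)-\cE(U_3)$. The unperturbed eigenvalues are simple and isolated in their sectors. Dividing by $t$ and letting $t\to0$, we find $\langle f\rangle\ge\langle f\rangle'$.

The ground states decay exponentially, so we may let $f$ tend to $x_j$. By reflection,
\[
 \langle x_j\rangle\ge\langle x_j\rangle'=-\langle x_{N+1-j}\rangle .
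\]
Summing over $j\le n$, we obtain for the dipole moment
\begin{equation}\label{Dipole}
 d:=\langle x_1+\dots+x_N\rangle\ge\langle x_{n+1}\rangle>0 .
\end{equation}
This proves (ii).

It remains to construct the negative ions. Let $N=Z=2n+1$. Then $E_Z<E_{Z-1}$ by Theorem~\ref{ThmIon}. Let $\psi$ be the ground state in $\Omega_Z^n$, and put $K=\|\partial_{n+1}\psi\|^2$. Lemma~\ref{LemRemove} with $i=n+1$, together with Hardy's inequality, gives
\[
 K\le Z\langle x_{n+1}^{-1}\rangle\le Z\sqrt K .
\]
Here the second inequality follows from the bound $K-\lambda\langle x_{n+1}^{-1}\rangle\ge-\lambda^2/4$ for the Dirichlet hydrogen atom, optimized over $\lambda>0$. Thus $K\le Z^2$.

The lowest Dirichlet eigenvalue of $-d^2/dx^2+tx$ on the half-line is $at^{2/3}$, where $-a=-2.338\ldots$ is the first zero of the Airy function. Hence $K+t\langle x_{n+1}\rangle\ge at^{2/3}$ for all $t>0$. Optimizing in $t$ gives $K\langle x_{n+1}\rangle^2\ge4a^3/27$. By \eqref{Dipole},
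\[
 d\ge\frac{1.37}Z>\frac14\qquad\text{for }Z\le5 .
\]

The constant $1/4$ in Hardy's inequality is sharp. So there is a normalized $\phi\in C_0^\infty(1,\infty)$ with
\[
 c:=\int\big(d\,y^{-2}|\phi|^2-|\phi'|^2\big)dy>0 .
\]
Cut $\psi$ off to the region $\max|x_j|\le L/2$. By \eqref{IMS} and the decay of $\psi$, this changes the energy by $o(L^{-2})$ and the dipole moment by $o(1)$. Add an electron at the point $-y$, in the state $L^{-1/2}\phi(y/L)$. For $|x_j|\le y/2$, its potential energy is
\[
 -\frac Zy+\sum_{j=1}^Z\frac1{y+x_j}\le-\frac1{y^2}\sum_jx_j+\frac2{y^3}\sum_jx_j^2 .
\]
The trial state therefore has energy at most $E_Z-cL^{-2}+o(L^{-2})$. Hence $E_{Z+1}<E_Z$ for $Z=1,3,5$, and Theorem~\ref{ThmTable} is proved.

\end{document}
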